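\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A maximal inequality for convex hulls of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60D05, 60E15, 52A22}

\begin{document}

\begin{abstract}
Let $Z_s$ be the closed convex hull of the path on $[0,s]$ of a L\'evy process $X$ in $\R^d$. We prove that the $j$th intrinsic volume of $Z_s$ has the same tail, up to factors $C^j$, as the volume of the inscribed simplex with vertices $X(0),X(s/j),\dots,X(s)$. Nothing is assumed about $X$, the constant $C$ is absolute, and the exponential dependence on $j$ cannot be improved. This gives two-sided bounds for all moments of the intrinsic volumes, and a necessary and sufficient condition on the L\'evy measure for their integrability. For stable processes we also find the exact asymptotics of the tails.
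\end{abstract}

\maketitle

Most results on the size of convex hulls of multidimensional random paths deal with expected values. These were computed for random walks in \cite{BB,VZ}, for the Brownian motion in \cite{Eldan}, and for symmetric stable processes in \cite{KLM,MW}. Recently Bolotin and Zaporozhets \cite{BZ} found the expected volumes and mixed volumes for all L\'evy processes with a finite mean. Beyond the first moment, there are variance asymptotics for random walks \cite{CSS} and large deviation results for light-tailed planar walks \cite{AV}. For general L\'evy processes, the best result known to us is the sufficient integrability condition of Molchanov and Wespi \cite[Th.~1.1]{MW}, which is recalled below.

We need some notation from convex geometry, see \cite{Schneider}. A \emph{convex body} is a non-empty compact convex set $K\subset\R^d$. Its \emph{intrinsic volumes} $V_0(K),\dots,V_d(K)$ are determined by the Steiner formula
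\[
 V_d(K+rB^d)=\sum_{j=0}^d\kappa_{d-j}V_j(K)r^{d-j},\qquad r\geq0,
\]
where $V_d$ is the volume, $B^d$ is the unit ball and $\kappa_d=V_d(B^d)$. They are monotone and continuous in the Hausdorff metric, and $V_j(K)$ is the $j$-dimensional volume of $K$ if $\dim K\leq j$. Put $D_j(u_1,\dots,u_j)=\|u_1\wedge\dots\wedge u_j\|$. This function is a seminorm in each argument, and $D_j(u_1,\dots,u_j)\leq D_{j-1}(u_1,\dots,u_{j-1})\|u_j\|$.

Throughout, $X$ is a \emph{L\'evy process} in $\R^d$ with $X(0)=0$ and L\'evy measure $\nu$. For $s>0$ and $1\leq j\leq d$, we compare
\[
 V_j(Z_s),\quad\text{where}\quad Z_s=\cl\conv\{X(t):0\leq t\leq s\},
\]
with the volume of a single inscribed simplex,
\[
 \Delta_{j,s}=V_j\big(\conv\{X(ks/j):k=0,\dots,j\}\big)=\frac1{j!}D_j(Y_1,\dots,Y_j).
\]
Here $Y_k=X(ks/j)-X((k-1)s/j)$ are independent copies of $X(s/j)$. It is proved in \cite{MW} that $\E V_j(Z_s)^p<\infty$ if $\int_{\|x\|>1}\|x\|^\beta\nu(dx)<\infty$ for some $\beta>p$. For $p=1$ and $j=d$, the value $\beta=1$ suffices by \cite{BZ}.

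Our main result, Theorem~\ref{thr:main}, describes the whole tail. There is an absolute constant $C$ such that
\begin{equation}\label{eq:main}
 \P\{\Delta_{j,s}>t\}\leq\P\{V_j(Z_s)>t\}\leq C^j\,\P\{C^j\Delta_{j,s}>t\},\qquad t\geq0,
\end{equation}
for all $X$, $d$, $j$ and $s$. Each of the two factors must grow exponentially with $j$; we do not determine the best $C$. For $d=j=1$, this is the maximal inequality of Montgomery-Smith \cite{MS}. We deduce two-sided bounds for all moments and an exact integrability criterion. In particular, $\E V_j(Z_s)^p<\infty$ if and only if $\int_{\|x\|>1}\|x\|^p\nu(dx)<\infty$, unless $V_j(Z_s)$ vanishes a.s. The last section gives explicit tail asymptotics for all stable processes of index $\alpha<2$, symmetric or not.

The proof of \eqref{eq:main} starts with a deterministic bound for the convex hull of a polygonal path in terms of determinants of weighted increments. The best weights depend on the path. We compute them from a random half of the steps and apply them to the other half. Several ideas are borrowed. Cutting the path into pieces of unit size is the method of \cite{MW}, credited there to Samorodnitsky. Counting the pieces by the growth of a determinant is familiar from online algorithms \cite{CMP}, and our covering argument is of the Maurey--Carl type \cite{Carl}. Random splitting combined with the Paley--Zygmund inequality comes from decoupling theory \cite{PMS}, and random rounding of determinants appears in \cite{Nikolov}.

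The index $j$ is fixed from now on. The letter $C$ denotes absolute constants that may change from one occurrence to the next.

\section{Elementary symmetric functions}

For a real matrix $M$, write $[M]=MM^\top$ and let $\|M\|$ be its Hilbert--Schmidt norm. We write $A\preceq B$ if $B-A$ is positive semidefinite. Note that $[M_1+\dots+M_k]\preceq k([M_1]+\dots+[M_k])$.

Let $\sigma_j(Q)$ be the $j$th elementary symmetric function of the eigenvalues of a $d\times d$ matrix $Q$. If $M$ has columns $u_1,\dots,u_n\in\R^d$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
 \sigma_j([M])=\sum_{i_1<\dots<i_j}D_j(u_{i_1},\dots,u_{i_j})^2 .
\end{equation}
On positive semidefinite matrices, $\sigma_j$ is thus monotone and homogeneous of degree $j$. If $Q\succeq0$ and $\sigma_j(Q)>0$, let $G(Q)$ be the gradient of $\log\sigma_j$ at $Q$. That is, $G(Q)$ is symmetric and the derivative in the direction $B$ equals $\tr(G(Q)B)$. Part (ii) of the next lemma is the Rayleigh property of stable polynomials, see \cite{BBL}.

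\begin{lemma}\label{lem:sigma}
Let $Q,R,B\succeq0$, $\sigma_j(Q)>0$ and $G=G(Q)$. Then
\begin{itemize}
\item[(i)] $G\succeq0$, $\tr(GQ)=j$ and $G^{1/2}QG^{1/2}\preceq\Id$;
\item[(ii)] $G(Q+R)\preceq G$;
\item[(iii)] $\sigma_j(Q+B)\geq(1+\tr(GB))\,\sigma_j(Q)$ and
\[
 \frac{\sigma_j(Q+R+B)}{\sigma_j(Q+R)}\leq\frac{\sigma_j(Q+B)}{\sigma_j(Q)}\leq e^{\tr(GB)};
\]
\item[(iv)] there is $\lambda>0$ with $(Q+\lambda\Id)^{-1}\preceq G$ and $\lambda^j\det(\Id+Q/\lambda)\leq e^j\sigma_j(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume that $Q$ is diagonal with entries $q_1,\dots,q_d$. Let $\sigma_k=\sigma_k(Q)$, and let $\sigma_k^{(i)}$ be the same function of the entries other than $q_i$. Then $G$ is diagonal with entries $\sigma_{j-1}^{(i)}/\sigma_j$. The claims follow from $\sigma_j=q_i\sigma_{j-1}^{(i)}+\sigma_j^{(i)}$ and $\sum_iq_i\sigma^{(i)}_{j-1}=j\sigma_j$.

(ii) It suffices to consider $R=[u]$ with $u\in\R^d$. For $v\in\R^d$, by \eqref{eq:CB},
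\[
 P(w_1,w_2)=\sigma_j(Q+w_1[u]+w_2[v])=a+bw_1+cw_2+hw_1w_2
\]
with $a>0$ and $b,c,h\geq0$. Since $v^\top G(Q+w[u])v=(c+hw)/(a+bw)$ for $w\geq0$, we have to show that $ah\leq bc$.

If $z,w_1,w_2$ lie in the open upper half-plane, then $\det(z\Id+Q+w_1[u]+w_2[v])\neq0$, because the matrix has a positive definite imaginary part. By the Gauss--Lucas theorem, the $(d-j)$th derivative in $z$ does not vanish there either. As $z\to0$, this derivative tends to $(d-j)!P(w_1,w_2)$. By Hurwitz's theorem, $P(w_1,w_2)\neq0$ when both arguments lie in the upper half-plane. If $ah>bc$, however, the map $w_1\mapsto-(a+bw_1)/(c+hw_1)$ preserves this half-plane and produces such a zero.

(iii) The polynomial $\sigma_j(Q+wB)$ has non-negative coefficients by \eqref{eq:CB}, which gives the first claim. For the second, integrate the inequalities $\tr(G(Q+R+wB)B)\leq\tr(G(Q+wB)B)\leq\tr(GB)$ over $w\in[0,1]$.

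(iv) Take $\lambda=\sigma_j/\sigma_{j-1}$. The inequality $(q_i+\lambda)\sigma^{(i)}_{j-1}\geq\sigma_j$ is equivalent to $q_i\big((\sigma_{j-1}^{(i)})^2-\sigma_{j-2}^{(i)}\sigma_j^{(i)}\big)\geq0$, where $\sigma^{(i)}_{-1}=0$. This holds by Newton's inequalities. They also show that the sequence $k!\sigma_k$ is log-concave, so $k!\sigma_k\leq j!\sigma_j(j\lambda)^{k-j}$ for all $k$. Hence
\[
 \lambda^j\det(\Id+Q/\lambda)=\sum_k\lambda^{j-k}\sigma_k\leq j!\,j^{-j}e^j\sigma_j\leq e^j\sigma_j.\qedhere
\]
\end{proof}

\section{Convex hulls of polygonal paths}

Let $x$ be a $d\times n$ matrix with columns $x_1,\dots,x_n$, and put
\[
 Z(x)=\conv\{0,x_1,x_1+x_2,\dots,x_1+\dots+x_n\}.
\]
For $A\subset\{1,\dots,n\}$ write $x(A)=\sum_{i\in A}x_i$. An \emph{interval} is a set of consecutive indices. The \emph{$4$-variation} of $x$ on an interval $J$ is
\[
 v(x,J)=\max\Big(\sum_I\|x(I)\|^4\Big)^{1/4},
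\]
where the maximum is over all families of disjoint intervals $I\subset J$.

The \emph{Wills functional} $W=V_0+\dots+V_d$ satisfies
\begin{equation}\label{eq:wills}
 W(K)=\int_{\R^d}e^{-\pi\dist(u,K)^2}du,\qquad W(K)\leq e^{V_1(K)},
\end{equation}
see \cite{Hadwiger} and \cite{McMullen}. The functional $V_1$ is Minkowski linear, and $V_1(K)=\sqrt{2\pi}\,\E\max_{u\in K}\langle\gamma,u\rangle$ for a standard Gaussian vector $\gamma$, see \cite{Mourtada}. The integral formula has two consequences. First, $W(K)\leq\sum_kW(K_k)$ if $K$ is covered by finitely many convex bodies $K_k$. Second, if $M$ is an invertible linear contraction, a change of variables gives
\begin{equation}\label{eq:contraction}
 W(K)\leq|\det M|^{-1}W(MK).
\end{equation}

\begin{lemma}\label{lem:pieces}
Let $y$ be a $d\times n$ matrix. If $\{1,\dots,n\}$ is divided into $N\leq4j$ successive intervals $J_k$ with $v(y,J_k)\leq2$, then $W(jZ(y))\leq C^j$.
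\end{lemma}

\begin{proof}
Let $F$ be the matrix with columns $y(J_1),\dots,y(J_N)$, and let $L$ be the $N\times N$ upper triangular matrix of ones. The columns $p_1,\dots,p_N$ of $FL$ are the end-points of the pieces of the path. Put $B=\Id+[FL]$. We have $\det L=1$, $\|L^{-1}\|^2\leq2N$ and $\|F\|^2\leq4N$. The inequality between the geometric and arithmetic means of the eigenvalues yields
\[
 \det B=\det(\Id+L^\top F^\top FL)=\det\big((L^{-1})^\top L^{-1}+F^\top F\big)\leq6^N .
\]
Moreover, $B^{-1/2}$ is a contraction and $\|B^{-1/2}p_k\|\leq1$ for all $k$.

Let $K_k$ be the convex hull of the origin and the vertices of the $k$th piece of the path with steps $B^{-1/2}y_i$. These vertices lie in $3B^d$. Go through them in order, and select a vertex whenever it is farther than $r$ from the one selected last. By the bound on the $4$-variation, this covers the vertices by at most $1+16r^{-4}$ balls of radius $r$. Dudley's entropy bound \cite[Th.~11.17]{LT} gives
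\[
 V_1(K_k)\leq C\int_0^6\sqrt{\log(2+16r^{-4})}\,dr\leq C.
\]

Each point of $jB^{-1/2}Z(y)$ has the form $\sum_kj\theta_ku_k$ with $u_k\in K_k$, $\theta_k\geq0$ and $\sum_k\theta_k=1$. Since $0\in K_k$, it belongs to $\sum_kn_kK_k$, where $n_k=\lceil j\theta_k\rceil$ and $\sum_kn_k\leq5j$. There are at most $\binom{5j+N}{N}\leq2^{9j}$ such Minkowski sums, and each has the Wills functional at most $e^{Cj}$ by \eqref{eq:wills}. It remains to apply \eqref{eq:contraction} with $M=B^{-1/2}$.
\end{proof}

Call a matrix with $n$ rows \emph{basic} if its columns are $a_I\mathbf 1_I$, where $I$ runs through a family of disjoint intervals, $0\leq a_I\leq1$ and $\sum_Ia_I^4\leq j$. Let $\HH$ be the family of all block matrices $(w_1H_1\,|\cdots|\,w_rH_r)$, where $r\geq1$, the $H_k$ are basic, $w_k\geq0$ and $\sum_kw_k\leq1$. Every $H\in\HH$ has non-negative entries and row sums at most one. Hence
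\[
 \Psi(x)=\sup_{H\in\HH}\sigma_j([x]+[xH])
\]
is finite.

\begin{theorem}\label{thr:det}
For every $d\times n$ matrix $x$, we have $j!\,V_j(Z(x))\leq C^j\Psi(x)^{1/2}$.
\end{theorem}

\begin{proof}
Assume that $x$ has rank at least $j$, since otherwise $V_j(Z(x))=0$. Choose $H\in\HH$ such that $Q_0=[x]+[xH]$ satisfies $\sigma_j(Q_0)\geq\Psi(x)/2$, and put $t_0=0$.

Given $t_{k-1}$ and $Q_{k-1}$, put $G_k=G(Q_{k-1})$. Let $t_k$ be the smallest $t\leq n$ such that
\[
 v\big(G_k^{1/2}x,\{t_{k-1}+1,\dots,t\}\big)\geq1 .
\]
If there is no such $t$, the procedure stops. Otherwise, let $v_k$ be this variation for $t=t_k$, take a family of intervals $I$ attaining it, and set
\[
 a_I=\|G_k^{1/2}x(I)\|/v_k,\qquad Q_k=Q_{k-1}+\sum_Ia_I^2[x(I)].
\]
Then $\sum_Ia_I^4=1$ and $\tr(G_k(Q_k-Q_{k-1}))=v_k^2\geq1$. By Lemma~\ref{lem:sigma}(iii), $\sigma_j(Q_k)\geq2\sigma_j(Q_{k-1})$.

Suppose that $k\leq4j$ steps have been made, and let $H'$ consist of all columns $a_I\mathbf1_I$ found in these steps. Then $H'/\sqrt2$ is basic, so $(H\,|\,H')/(1+\sqrt2)\in\HH$. Since $(1+\sqrt2)^2<6$,
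\[
 2^{k-1}\Psi(x)\leq\sigma_j(Q_k)\leq6^j\Psi(x).
\]
This is impossible for $k=4j$. Thus the procedure stops after fewer than $4j$ steps, and its last matrix $Q$ satisfies $\sigma_j(Q)\leq6^j\Psi(x)$.

Take $\lambda$ for this $Q$ from Lemma~\ref{lem:sigma}(iv), and let $y=(Q+\lambda\Id)^{-1/2}x$. The indices $t_k$ divide $\{1,\dots,n\}$ into at most $4j$ intervals. By Lemma~\ref{lem:sigma}(ii), $(Q+\lambda\Id)^{-1}\preceq G(Q)\preceq G_k$ for all $k$. So $y$ has $4$-variation at most one on each of these intervals with its last index removed. Also $\|y_i\|\leq1$ for all $i$, because $[x_i]\preceq Q$. Hence Lemma~\ref{lem:pieces} applies to $y$. Using \eqref{eq:contraction} with $M=(\Id+Q/\lambda)^{-1/2}$, we get
\[
 j^j\lambda^{-j/2}V_j(Z(x))\leq W\big(j\lambda^{-1/2}Z(x)\big)\leq\det(\Id+Q/\lambda)^{1/2}\,W(jZ(y)).
\]
Therefore, $j^jV_j(Z(x))\leq C^j\sigma_j(Q)^{1/2}$ by Lemma~\ref{lem:sigma}(iv).
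\end{proof}

\section{Tails of the intrinsic volumes}

Let $\eps_1,\dots,\eps_n$ be independent symmetric random signs, and let $x^\eps$ be the matrix with columns $\eps_ix_i$. We use the following four inequalities.
\begin{itemize}
\item[(a)] If $F$ is a convex $1$-Lipschitz function on $\R^n$ and $m$ is a median of $F(\eps)$, then $\P\{F(\eps)>m+t\}\leq4e^{-t^2/16}$ for $t>0$, see Talagrand \cite{Talagrand}.
\item[(b)] For real numbers $u_i$, we have $\E v(u^\eps,J)^4\leq C\,\E u^\eps(J)^4$. This is a special case of L\'epingle's inequality \cite{Lepingle}.
\item[(c)] A polynomial $f$ of degree at most $j$ in independent symmetric signs satisfies $\E f^4\leq9^j(\E f^2)^2$, see Bonami \cite{Bonami}. By Minkowski's inequality, the same holds for $\|f\|$ if $f$ takes values in a Euclidean space.
\item[(d)] If $S_k$ are the partial sums of i.i.d.\ random vectors and $\rho$ is a seminorm, then $\P\{\rho(S_k)>10t\}\leq3\P\{\rho(S_m)>t\}$ for $k\leq m$, see Montgomery-Smith \cite{MS}.
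\end{itemize}
Splitting $S_k$ into sums of at most $m$ terms, we obtain from (d), for arbitrary $k\geq0$,
\begin{equation}\label{eq:MS}
 \P\{\rho(S_k)>10qt\}\leq3q\,\P\{\rho(S_m)>t\},\qquad q=1+\lfloor k/m\rfloor .
\end{equation}

\begin{lemma}\label{lem:noise}
If $[y]\preceq\Id$ and $\|y\|^2\leq j$, then $\Phi=\sup_{H\in\HH}\|y^\eps H\|$ satisfies $\P\{\Phi^2>Cj\}\leq2^{-j-2}$.
\end{lemma}

\begin{proof}
Since $\sum_kw_k^2\leq1$, the supremum may be restricted to basic matrices. For disjoint intervals $I$, numbers $a_I\in[0,1]$ and $u\in\R^n$, the assumption $[y]\preceq\Id$ gives
\[
 \sum_Ia_I^2\Big\|\sum_{i\in I}u_iy_i\Big\|^2\leq\|u\|^2 .
\]
So $(\sum_Ia_I^2\|y^\eps(I)\|^2)^{1/2}$ is a convex $1$-Lipschitz function of $\eps$, and so is $\Phi$. By (a), it suffices to bound the median of $\Phi$ by $C\sqrt j$.

As $\|y_i\|\leq1$, we can divide $\{1,\dots,n\}$ into at most $2j$ intervals $J$, called blocks, with $\sum_{i\in J}\|y_i\|^2\leq2$. Each interval is a disjoint union of three possibly empty intervals. The outer two lie in single blocks, and the middle one is a union of whole blocks. Applying the Cauchy--Schwarz inequality to the outer parts, we get
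\[
 \Phi\leq2\Big(j\sum_Jv(y^\eps,J)^4\Big)^{1/4}+\max_{\mathcal I}\Big(\sum_{I\in\mathcal I}\|y^\eps(I)\|^2\Big)^{1/2}.
\]
Here $\mathcal I$ runs through the families of disjoint intervals made of whole blocks.

Since $\E\langle\gamma,u\rangle^4=3\|u\|^4$ for a standard Gaussian vector $\gamma$, inequality (b) applied to the numbers $\langle\gamma,y_i\rangle$ yields $\E v(y^\eps,J)^4\leq C\,\E\|y^\eps(J)\|^4\leq C$. So the first term is at most $C\sqrt j$ with probability at least $7/8$. In the second term there are at most $3^{2j}$ families, and each gives a convex $1$-Lipschitz function with second moment at most $j$. By (a) and the union bound, this term is also at most $C\sqrt j$ with probability at least $7/8$.
\end{proof}

We now construct random sets of indices on which a large determinant can be found. For a given $x$, put
\[
 x'=(x+x^\eps)/2,\qquad x''=(x-x^\eps)/2 .
\]
These matrices keep the columns with $\eps_i=1$ and with $\eps_i=-1$, respectively. Choose $H^*\in\HH$, as a Borel function of $x'$ alone, such that
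\[
 \sigma_j([x']+[x'H^*])\geq\Psi(x')/2 .
\]
For example, take the first suitable element of a countable dense subset of $\HH$. Using independent uniform random variables, form a random matrix $\Pi$ of the same size as $H^*$. Given $\eps$, its rows are independent. The $i$th row is the $l$th coordinate vector with probability $H^*_{il}$, and is zero with the remaining probability.

The columns $z_l$ of $z=(x'\,|\,x''\Pi)$ are sums of the $x_i$ over disjoint, possibly empty, sets of indices. Give each column a uniform label $b_l\in\{1,\dots,j\}$ and a symmetric sign $\eta_l$, all independent, and put
\begin{equation}\label{eq:U}
 U_k=\sum_{l:\,b_l=k}\eta_lz_l=x(A_{k,1})-x(A_{k,2})+x(A_{k,3})-x(A_{k,4}),\qquad k=1,\dots,j.
\end{equation}
Here $A_{k,1},A_{k,2}$ collect the indices coming from $x'$, and $A_{k,3},A_{k,4}$ those coming from $x''\Pi$. Let $\omega$ denote all the auxiliary random variables, including $\eps$. The $4j$ sets are disjoint, and they have the following properties.
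\begin{itemize}
\item $A_{k,1}$ and $A_{k,2}$ lie in $\{i:\eps_i=1\}$ and depend only on $\omega$.
\item $A_{k,3}$ and $A_{k,4}$ lie in $\{i:\eps_i=-1\}$ and depend only on $\omega$ and $x'$.
\end{itemize}

\begin{lemma}\label{lem:split}
For every fixed $x$, we have $\P\{\Psi(x)\leq C^jD_j(U_1,\dots,U_j)^2\}\geq C^{-j}$.
\end{lemma}

\begin{proof}
Assume that $\sigma_j([x])>0$, since otherwise $\Psi(x)=0$. Put $G=G([x])$. By Lemma~\ref{lem:sigma}(i), the matrix $y=G^{1/2}x$ satisfies the conditions of Lemma~\ref{lem:noise}. By \eqref{eq:CB}, the random variable $\sigma_j([x'])/\sigma_j([x])$ takes values in $[0,1]$ and has mean $2^{-j}$. So it is at least $2^{-j-1}$ with probability at least $2^{-j-1}$. Consequently, with probability at least $2^{-j-2}$,
\begin{equation}\label{eq:event}
 \sigma_j([x])\leq2^{j+1}\sigma_j([x'])\quad\text{and}\quad\sup_{H\in\HH}\tr(G[x^\eps H])\leq Cj .
\end{equation}
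Fix such an $\eps$. Since $[x]=[x']+[x'']$, two applications of Lemma~\ref{lem:sigma}(iii) give
\begin{equation}\label{eq:absorb}
 \sigma_j([x]+B+R)\leq e^{\tr(GB)}\sigma_j([x]+R)\leq2^{j+1}e^{\tr(GB)}\sigma_j([x']+R)
\end{equation}
for all $B,R\succeq0$.

For $H\in\HH$, we have $xH=2x'H-x^\eps H$, whence
\[
 [x]+[xH]\preceq8\big([x]+[x^\eps H]+[x'H]\big).
\]
Thus $\Psi(x)\leq C^j\Psi(x')$ by \eqref{eq:event} and \eqref{eq:absorb}.

Next, let $M=x''(H^*-\Pi)$. The rows of $H^*-\Pi$ are independent and centred, with second moments at most one. So $\E\tr(G[M])\leq\|y\|^2=j$, and $\tr(G[M])\leq2j$ with probability at least $1/2$. Since $x'H^*=x^\eps H^*+M+x''\Pi$,
\[
 [x']+[x'H^*]\preceq3\big([x]+[x^\eps H^*]+[M]+[x''\Pi]\big).
\]
When $\tr(G[M])\leq2j$, inequality \eqref{eq:absorb} with $B=[x^\eps H^*]+[M]$ therefore yields
\[
 \Psi(x')\leq C^j\sigma_j([x']+[x''\Pi])=C^j\sigma_j([z]).
\]

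Finally, fix $z$ and write $D=D_j(U_1,\dots,U_j)$. Given the labels, $U_1\wedge\dots\wedge U_j$ is a polynomial of degree $j$ in the signs $\eta_l$. The conditional mean of $D^2$ is the sum of those terms in \eqref{eq:CB} for $\sigma_j([z])$ whose $j$ columns have distinct labels. By this and (c),
\[
 \E D^2=j!\,j^{-j}\sigma_j([z])\geq e^{-j}\sigma_j([z]),\qquad \E D^4\leq9^j\sigma_j([z])^2 .
\]
The Paley--Zygmund inequality shows that $D^2\geq e^{-j}\sigma_j([z])/2$ with probability at least $(9e^2)^{-j}/4$. Combining the three stages proves the lemma.
\end{proof}

\begin{theorem}\label{thr:walk}
Let $S_n=\xi_1+\dots+\xi_n$ be a random walk in $\R^d$ with i.i.d.\ steps, and let $Y_1,\dots,Y_j$ be independent copies of $S_m$. If $n\leq jm$, then
\[
 \P\big\{j!\,V_j(\conv\{0,S_1,\dots,S_n\})>C^jt\big\}\leq C^j\,\P\{D_j(Y_1,\dots,Y_j)>t\},\qquad t\geq0 .
\]
\end{theorem}

\begin{proof}
Apply the above construction to $x=\xi=(\xi_1,\dots,\xi_n)$, taking $\xi$, $\omega$ and $(Y_1,\dots,Y_j)$ independent. Expand $D_j(U_1,\dots,U_j)$ using \eqref{eq:U} and the triangle inequality. Theorem~\ref{thr:det} and Lemma~\ref{lem:split}, applied conditionally on $\xi$, give
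\begin{equation}\label{eq:expand}
 \P\{j!\,V_j(Z(\xi))>C^jt\}\leq C^j\sum_{r\in\{1,2,3,4\}^j}\P\big\{D_j(\xi(A_{1,r_1}),\dots,\xi(A_{j,r_j}))>t\big\}.
\end{equation}

Fix $r$ and put $q_k=1+\lfloor|A_{k,r_k}|/m\rfloor$. The sets are disjoint and $n\leq jm$, so $\sum_kq_k\leq2j$ and $\prod_kq_k\leq2^j$.

First condition on $\omega$ and $\xi'$. Then all the sets and all the arguments with $r_k\leq2$ are fixed. The arguments with $r_k\geq3$ are independent sums of $|A_{k,r_k}|$ copies of $\xi_1$. Since $D_j$ is a seminorm in each argument, \eqref{eq:MS} allows us to replace them by the corresponding $Y_k$, one at a time. This multiplies the probability by at most $6^j$ and divides the level $t$ by at most $20^j$.

The resulting determinant involves only the $Y_k$ and the sums with $r_k\leq2$. Take the expectation over $\xi'$, keeping $\omega$ fixed. These sums are then independent and have non-random lengths, so they can be replaced in the same way. Hence each of the $4^j$ terms in \eqref{eq:expand} is at most $36^j\,\P\{400^jD_j(Y_1,\dots,Y_j)>t\}$. Rescaling $t$ completes the proof.
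\end{proof}

\begin{theorem}\label{thr:main}
There is an absolute constant $C$ such that, for all $1\leq j\leq d$, every L\'evy process in $\R^d$ and all $s>0$, $t\geq0$,
\[
 \P\{\Delta_{j,s}>t\}\leq\P\{V_j(Z_s)>t\}\leq C^j\,\P\{C^j\Delta_{j,s}>t\}.
\]
\end{theorem}

\begin{proof}
The first inequality follows from the monotonicity of $V_j$. For the second, apply Theorem~\ref{thr:walk} to $S_i=X(is/n)$ with $n=jm$ and $m=2^r$. The upper bound does not depend on $r$. By the right continuity of $X$, the convex hulls of these walks increase to $Z_s$ in the Hausdorff metric as $r\to\infty$. Their $j$th intrinsic volumes thus increase to $V_j(Z_s)$.
\end{proof}

\begin{remark}[Optimality]
Fix $j$, and suppose that $\P\{V_j(Z_1)>t\}\leq a\,\P\{b\Delta_{j,1}>t\}$ for all $d$, $X$ and $t$. Then
\[
 a\geq j^j/j!\qquad\text{and}\qquad b\geq\kappa_jj^{j/2}.
\]
The $j$th roots of these bounds tend to $e$ and $\sqrt{2\pi e}$. So neither factor in \eqref{eq:main} can be subexponential, however large the other one is.

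For the first bound, take $t=0$ and a compound Poisson process with standard Gaussian jumps and rate $\theta\to0$. Then $\P\{V_j(Z_1)>0\}\sim\theta^j/j!$, while $\P\{\Delta_{j,1}>0\}\sim(\theta/j)^j$.

For the second, take the standard Brownian motion and let $d\to\infty$. Eldan's formula \cite{Eldan},
\[
 \E V_j(Z_1)=\binom dj\Big(\frac\pi2\Big)^{j/2}\frac{\Gamma((d-j)/2+1)}{\Gamma(j/2+1)\Gamma(d/2+1)},
\]
shows that $d^{-j/2}\E V_j(Z_1)\to\kappa_j/j!$. On the other hand, $d^{-j/2}\Delta_{j,1}\to j^{-j/2}/j!$ in $L^1$. Integrating the assumed inequality gives $\E V_j(Z_1)\leq t_0+a\,\E(b\Delta_{j,1}-t_0)_+$ for every $t_0\geq0$, and it remains to take $t_0=b\,\E\Delta_{j,1}$.
\end{remark}

\section{Moments of the intrinsic volumes}

Integration of \eqref{eq:main} and the bound $D_j(Y_1,\dots,Y_j)\leq\|Y_1\|\cdots\|Y_j\|$ give the following result.

\begin{corollary}\label{cor:moments}
For every L\'evy process and all $p>0$,
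\[
 \E\Delta_{j,s}^p\leq\E V_j(Z_s)^p\leq C^{j(1+p)}\,\E\Delta_{j,s}^p\leq C^{j(1+p)}(j!)^{-p}\big(\E\|X(s/j)\|^p\big)^j .
\]
\end{corollary}

\begin{example}
For the standard Brownian motion, $j!\Delta_{j,s}$ is distributed as $(s/j)^{j/2}\chi_d\cdots\chi_{d-j+1}$, where the $\chi_k$ are independent chi variables with $k$ degrees of freedom. For $p\geq1$, the $L^p$-norm of $\chi_k$ is of the order $\sqrt{k+p}$. Hence
\[
 C^{-1}\frac{\sqrt{s(d+p)}}{j^{3/2}}\leq\big(\E V_j(Z_s)^p\big)^{1/(pj)}\leq C\,\frac{\sqrt{s(d+p)}}{j^{3/2}},\qquad p\geq1,\ 1\leq j\leq d.
\]
\end{example}

The linear span of the support of $X(t)$ is the same for all $t>0$. If its dimension is less than $j$, then $V_j(Z_s)=0$ a.s. The next theorem covers all other processes.

\begin{theorem}\label{thr:criterion}
Assume that the support of $X(1)$ spans a linear space of dimension at least $j$. Let $g:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $g(2t)\leq c\,g(t)$ for some $c\geq1$ and all $t$. Then $\E g(V_j(Z_s))<\infty$ if and only if
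\begin{equation}\label{eq:criterion}
 \int_{\|x_1\|,\dots,\|x_k\|>1}g(D_k(x_1,\dots,x_k))\,\nu(dx_1)\cdots\nu(dx_k)<\infty,\qquad k=1,\dots,j.
\end{equation}
In particular, for $p>0$, we have $\E V_j(Z_s)^p<\infty$ if and only if $\int_{\|x\|>1}\|x\|^p\nu(dx)<\infty$.
\end{theorem}

\begin{proof}
With $\beta=\log_2c$, we have $g(at)\leq c(1+a)^\beta g(t)$ for all $a,t\geq0$. By Theorem~\ref{thr:main}, we may therefore replace $V_j(Z_s)$ by $D_j(Y_1,\dots,Y_j)$. Separate the jumps of norm greater than one:
\[
 Y_i=Y_i'+\zeta_{i,1}+\dots+\zeta_{i,N_i}.
\]
All these random elements are independent, the $N_i$ are Poisson, and the $\zeta_{i,l}$ follow the normalised restriction of $\nu$ to $\{\|x\|>1\}$. The $Y_i'$ have all moments by \cite[Th.~25.3]{Sato}. If this restriction of $\nu$ vanishes, both conditions in the theorem hold, so we exclude this case.

Put $T=\prod_i(1+\|Y_i'\|+N_i)$. By the triangle inequality in each argument, $D_j(Y_1,\dots,Y_j)$ is at most $T$ times the maximum of $1$ and the numbers
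\[
 D_k(\zeta_{i_1,l_1},\dots,\zeta_{i_k,l_k}),\qquad 1\leq k\leq j,\quad i_1<\dots<i_k,\quad l_r\leq N_{i_r}.
\]
There are at most $T$ such numbers. As $T$ has all moments and is independent of the $\zeta_{i,l}$, condition \eqref{eq:criterion} implies $\E g(D_j(Y_1,\dots,Y_j))<\infty$.

Conversely, let this expectation be finite. There is $\delta>0$ such that $\P\{\dist(Y_1,L)>\delta\}\geq\delta$ for all linear subspaces $L$ of dimension less than $j$. Otherwise, by the compactness of the Grassmannian, $Y_1$ would a.s.\ lie in one such subspace. Hence
\[
 \E g(D_{k+1}(Y_1,\dots,Y_{k+1}))\geq\delta\,\E g(\delta D_k(Y_1,\dots,Y_k)),\qquad k<j,
\]
and so $\E g(D_k(Y_1,\dots,Y_k))<\infty$ for all $k\leq j$. For large $a$, the event $\{N_i=1,\ \|Y_i'\|\leq a,\ i\leq k\}$ has positive probability, and it is independent of the $\zeta_{i,l}$. On this event $\zeta_{i,1}=Y_i-Y_i'$. So $D_k(\zeta_{1,1},\dots,\zeta_{k,1})$ is at most $(1+a)^k$ times the maximum of $1$ and the numbers $D_r(Y_{i_1},\dots,Y_{i_r})$ with $i_1<\dots<i_r\leq k$. This yields \eqref{eq:criterion}.

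For $g(t)=t^p$, the condition with $k=1$ implies the others, since $D_k(x_1,\dots,x_k)\leq\|x_1\|\cdots\|x_k\|$.
\end{proof}

\section{Stable processes}

The L\'evy measure of an $\alpha$-stable process with $0<\alpha<2$ has the form
\begin{equation}\label{eq:stable}
 \nu(\{x:\|x\|>r,\ x/\|x\|\in A\})=r^{-\alpha}\Lambda(A),\qquad r>0,
\end{equation}
for a finite measure $\Lambda$ on the unit sphere, see \cite[Th.~14.3]{Sato}. Denote its total mass by $|\Lambda|$ and assume that $|\Lambda|>0$. The explicit means in \cite[Th.~2.3]{MW} are for symmetric processes with $\alpha>1$. The following explicit formula needs neither restriction.

\begin{theorem}\label{thr:stable}
If \eqref{eq:stable} holds, then
\[
 \lim_{t\to\infty}\frac{t^\alpha\,\P\{V_j(Z_s)>t\}}{(\log t)^{j-1}}
 =\frac{s^j\alpha^{j-1}}{(j-1)!\,(j!)^{1+\alpha}}\int D_j(u_1,\dots,u_j)^\alpha\,\Lambda(du_1)\cdots\Lambda(du_j).
\]
\end{theorem}

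\begin{proof}
Write the jumps of norm greater than one on $[0,s]$ as $r_iu_i$, $i\leq N$. Here $N$ is Poisson with mean $s|\Lambda|$, and for all $i\geq1$ the vector $u_i$ has the law $\Lambda/|\Lambda|$ and $\P\{r_i>r\}=r^{-\alpha}$, $r\geq1$. Let $R$ be the supremum over $[0,s]$ of the norm of the process with these jumps removed. All these variables are independent, and $R$ has all moments by \cite[Thms.~25.3,~25.18]{Sato}.

The logarithm of $r_1\cdots r_k$ has a Gamma distribution. Hence Breiman's lemma \cite{Breiman} gives
\begin{equation}\label{eq:breiman}
 \lim_{t\to\infty}\frac{t^\alpha\,\P\{\zeta r_1\cdots r_k>t\}}{(\log t)^{k-1}}=\frac{\alpha^{k-1}}{(k-1)!}\,\E\zeta^\alpha
\end{equation}
if $\zeta\geq0$ is independent of $r_1,\dots,r_k$ and $\E\zeta^{3\alpha/2}<\infty$.

Put $\varphi(t)=t^{-\alpha}(\log t)^{j-1}$. Let $r_{(1)}\geq r_{(2)}\geq\cdots$ be the ordered values of $r_1,\dots,r_N$, with $r_{(k)}=1$ for $k>N$, and let $M=r_{(1)}\cdots r_{(j-1)}r_{(j+1)}$. We claim that
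\begin{equation}\label{eq:negligible}
 \E\big[(1+N)^j\,\mathbf1\{(1+R+N)^jM>t\}\big]=o(\varphi(t)).
\end{equation}
Indeed, $M$ is at most the maximum of $r_{i_1}\cdots r_{i_{j-1}}\min(r_{i_j},r_{i_{j+1}})$ over distinct indices not exceeding $N+j+1$. Use the union bound, and absorb the resulting polynomial weight into the law of $N$, which still has all moments. The variable $\zeta=(1+R+N)^j\min(r_j,r_{j+1})$ has a finite moment of order $3\alpha/2$. So \eqref{eq:negligible} follows from \eqref{eq:breiman} with $k=j-1$ if $j\geq2$, and from Markov's inequality if $j=1$.

Let $P$ be the convex hull of the polygonal path made of the $\min(N,j)$ largest of the jumps, taken in their order in time. The Hausdorff distance between $Z_s$ and $P$ is at most $R+Nr_{(j+1)}$. Since $P$ lies in the Minkowski sum of the corresponding segments, $V_k(P)\leq\binom jkr_{(1)}\cdots r_{(k)}$ for $k\leq j$. The Steiner formula then yields
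\[
 |V_j(Z_s)-V_j(P)|\leq c_d(1+R+N)^jM
\]
with a constant $c_d$ depending only on $d$. By \eqref{eq:negligible} and the regular variation of $\varphi$, it suffices to prove the theorem for $V_j(P)$.

Now $j!V_j(P)$ is the value of $D_j$ at the $j$ largest jumps, and is zero if $N<j$. At any other set of $j$ jumps, $D_j$ is at most $M$. So the number of sets of $j$ jumps with $D_j>t$ differs from $\mathbf1\{j!V_j(P)>t\}$ by at most $N^j\mathbf1\{M>t\}$. Taking expectations and using \eqref{eq:negligible}, we get
\[
 \P\{j!V_j(P)>t\}=\frac{(s|\Lambda|)^j}{j!}\,\P\{D_j(u_1,\dots,u_j)\,r_1\cdots r_j>t\}+o(\varphi(t)).
\]
It remains to apply \eqref{eq:breiman} with $k=j$ and replace $t$ by $j!\,t$.
\end{proof}

\begin{remark}
The limit is positive exactly when the support of $\Lambda$ spans a space of dimension at least $j$. In this case, if $g(t)=t^\alpha(\log t)^{-b}$ for large $t$, then $\E g(V_j(Z_s))<\infty$ if and only if $b>j$. So the conditions with $k\geq2$ in \eqref{eq:criterion} cannot be omitted for general $g$.
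\end{remark}

\end{document}
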